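\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\D}{{\cal D}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sgn}{{\rm sgn}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\square$\vspace{3mm}}

\title{AF flows and oblique projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bratteli and Kishimoto that an AF
flow does not break continuous symmetries. Its key step is an algebraic
identity for a pair of projections. We also shorten the proof of their second
result, that the almost fixed point algebra of such a flow has real rank zero.
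\end{abstract}

\section{Introduction}

Bratteli and Kishimoto \cite{BK} found two properties of AF flows. The purpose
of this note is to prove both in a simpler way and with no loss of generality.

A flow $\alpha$ is a strongly continuous one-parameter automorphism group of a
unital $C^*$-algebra $A$; its generator is denoted by $\delta_\alpha$. It is an
{\em AF flow} if $A$ is the closure of the union of an increasing sequence
$(A_n)$ of finite-dimensional *-subalgebras, each invariant under $\alpha$.
Then $\delta_\alpha$ agrees on $A_n$ with $\ad\,iH_n$ for some
$H_n\in (A_n)_{sa}$. The flows generated by $\delta_\alpha+\ad\,ih$, with
$h\in A_{sa}$, are the inner perturbations of $\alpha$.

The first property, our main subject, is that {\em continuous symmetries are
not broken} \cite[Theorem~2.3]{BK}. If a continuous path of automorphisms
$\gamma_t$ changes $\delta_\alpha$ by $\ad\,ib(t)$, and $b$ is rectifiable,
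then all the $\gamma_t$ act alike on the extreme KMS states (Theorem~\ref{A}).
The difficulty is that the projections $\gamma_t(e)$, for $e$ fixed by
$\alpha$, move with no common modulus of continuity. One needs an estimate in
which the distance between two nearby projections does not contribute to the
error. In \cite{BK}, which contains the only earlier proof known to us, this
estimate is obtained from Connes' $2\times2$ matrix flow, a partial isometry
made by smooth functional calculus, a bound on its derivative, and the maximum
principle on a strip.

We replace these steps by one identity. If two nearby projections $p,q$ lie in
the centralizers of functionals $\varphi,\psi$ respectively, then
$$
\varphi(p)-\psi(q)=(\varphi-\psi)(f),\qquad f=p(p+q-1)^{-1}
$$
(Lemma~\ref{A1}). The oblique projection $f$ is classical \cite{Kov,KR}, and
the identity may be regarded as a finite-difference form of the
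Hellmann--Feynman formula. The only analysis left is the Lipschitz dependence
of a perturbed KMS functional on the perturbation, which is read off from
Araki's series. We retain from \cite{BK} the path of KMS functionals to be
studied, the use of a partition depending on $e$, and the appeal to the
discreteness of the set of extreme KMS states. We need no maximal abelian
subalgebra.

The second property is that {\em the almost fixed point algebra has real rank
zero} (\cite[Theorem~3.6]{BK}; Theorem~\ref{C} below). It rests on an extension
of Lin's theorem on almost commuting matrices \cite{L,FR} to the case where one
matrix has arbitrary norm (\cite[Theorem~3.1]{BK}; Theorem~\ref{B} below). Like
\cite{BK}, we take Lin's theorem as known, but we apply it once rather than
twice, and we do not construct projections lying exactly between spectral
projections. The plan of cutting inside spectral windows and then rounding goes
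back to Davidson \cite{Dav} and Hastings \cite{Has}; see also \cite{Her}. What
shortens the argument here is that a scalar inequality controls all the cuts at
once. Kachkovskiy and Safarov \cite{KS} proved a stronger, quantitative form of
Theorem~\ref{B} by a much longer argument, which we do not use.

\section{Symmetry}

We first collect standard facts on KMS states and describe the action of
symmetries on them. We then prove the identity above and deduce the theorem.

Let $\alpha$ be a flow of a unital $C^*$-algebra $A$ and fix
$c\in\R\setminus\{0\}$. A positive functional $\varphi$ is {\em $c$-KMS} for
$\alpha$ if, for all $x,y\in A$, the functions $\varphi(x\alpha_t(y))$ and
$\varphi(\alpha_t(y)x)$ are the values at $t$ and $t+ic$ of a bounded
continuous function on the strip between $\R$ and $\R+ic$, analytic in its
interior. Such a $\varphi$ is $\alpha$-invariant. If $y$ is fixed by $\alpha$,
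the function on the strip is constant, so $y$ lies in the {\em centralizer} of
$\varphi$, i.e., $\varphi(xy)=\varphi(yx)$ for all $x$.

Let $K_c$ be the set of $c$-KMS states and $\partial(K_c)$ the set of its
extreme points. These are exactly the factorial states in $K_c$, and any two of
them are equal or disjoint \cite[Theorem~5.3.30]{BR}. In particular,
\begin{equation}\label{disc}
\|\omega-\omega'\|=2\quad\mbox{for distinct }\omega,\omega'\in\partial(K_c).
\end{equation}

We use Araki's perturbation theory in the following form (\cite{Ar}; see also
\cite[Section~5.4.1]{BR} and \cite{DJP}). Let $(\pi,\Omega)$ be the GNS
representation of $\omega\in K_c$ and $\Delta$ the modular operator. Put
$S_n=\{s\in[0,\infty)^n\ |\ \sum_js_j\leq1/2\}$. For $s\in S_n$ and $x_j\in A$
the vector $\Delta^{s_1}\pi(x_1)\cdots\Delta^{s_n}\pi(x_n)\Omega$ is defined
and has norm at most $\|x_1\|\cdots\|x_n\|$. For $h\in A_{sa}$ the vector
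$$
\Omega^{(h)}=\Omega+\sum_{n\geq1}(-c)^n\int_{S_n}
\Delta^{s_1}\pi(h)\cdots\Delta^{s_n}\pi(h)\Omega\,ds
$$
is non-zero, and $\omega^{(h)}=(\pi(\cdot)\Omega^{(h)},\Omega^{(h)})$ is
$c$-KMS for the flow generated by $\delta_\alpha+\ad\,ih$.

The volume of $S_n$ is $2^{-n}/n!$. So if $\|h\|,\|k\|\leq R$, termwise
estimates give $\|\Omega^{(h)}\|\leq e^{|c|R/2}$ and
$\|\Omega^{(h)}-\Omega^{(k)}\|\leq\frac12|c|e^{|c|R/2}\|h-k\|$, whence
\begin{equation}\label{lip}
\|\omega^{(h)}-\omega^{(k)}\|\leq|c|e^{|c|R}\|h-k\|.
\end{equation}

An automorphism $\gamma$ is a {\em near symmetry} if
$\gamma\delta_\alpha\gamma^{-1}=\delta_\alpha+\ad\,ib$ for some $b\in A_{sa}$.
Let $\omega\in\partial(K_c)$, and write $\sim$ for quasi-equivalence. As a
vector functional of a factor representation, $\omega^{(b)}$ is factorial and
$\omega^{(b)}\sim\omega$. It is $c$-KMS for $\gamma\alpha\gamma^{-1}$, so
$\omega^{(b)}\gamma$ is $c$-KMS for $\alpha$. Hence
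\begin{equation}\label{act}
\omega^{(b)}\gamma/\omega^{(b)}(1)\in\partial(K_c),\qquad
\omega^{(b)}\gamma\sim\omega\gamma .
\end{equation}
Since $\gamma^{-1}$ is also a near symmetry, there is a unique
$\Phi(\gamma)(\omega)\in\partial(K_c)$ with
$\Phi(\gamma)(\omega)\sim\omega\gamma^{-1}$. By uniqueness, this is the state
so denoted in \cite{BK}.

\begin{lem}\label{A1}
Let $\varphi,\psi$ be bounded linear functionals on $A$. Let $p$ be a
projection in the centralizer of $\varphi$ and $q$ a projection in the
centralizer of $\psi$, with $\|p-q\|\leq1/2$. Then
$$
|\varphi(p)-\psi(q)|\leq2\|\varphi-\psi\|.
$$
\end{lem}
\begin{pf}
The self-adjoint element $w=p+q-1$ satisfies $w^2=1-(p-q)^2\geq3/4$, so it is
invertible and $\|w^{-1}\|\leq2$. Since $wp=qp=qw$, we may put
$f=pw^{-1}=w^{-1}q$, and then
$$
pf=f,\qquad fp=w^{-1}qp=p,\qquad fq=f,\qquad qf=qpw^{-1}=q.
$$
Therefore $\varphi(f)=\varphi(pf)=\varphi(fp)=\varphi(p)$ and
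$\psi(f)=\psi(fq)=\psi(qf)=\psi(q)$. Thus
$\varphi(p)-\psi(q)=(\varphi-\psi)(f)$, and $\|f\|\leq2$.
\end{pf}

The next theorem contains \cite[Theorem~2.3]{BK}, where $A$ is also assumed to
be simple and $(\gamma_t)$ to be continuous in a topology finer than that of
pointwise convergence.

\begin{theo}\label{A}
Let $\alpha$ be an AF flow of a unital AF algebra $A$. Let
$(\gamma_t)_{t\in[0,1]}$ be automorphisms of $A$ such that
$t\mapsto\gamma_t(x)$ is continuous for each $x\in A$ and
$$
\gamma_t\delta_\alpha\gamma_t^{-1}=\delta_\alpha+\ad\,ib(t),
$$
where $b$ is a continuous path of finite length in $A_{sa}$. Then
$\Phi(\gamma_0)(\omega)=\Phi(\gamma_1)(\omega)$ for every
$\omega\in\partial(K_c)$.
\end{theo}
\begin{pf}
Put $\rho=\Phi(\gamma_0)(\omega)$, $\psi_t=\rho^{(b(t))}$ and
$\varphi_t=\psi_t\gamma_t$. By (\ref{lip}) there is a constant $L$ with
$\|\psi_s-\psi_t\|\leq L\|b(s)-b(t)\|$. Fix $s<t$, let $\ell(s,t)$ be the
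length of $b$ on $[s,t]$, and put $\chi=\varphi_t-\varphi_s$.

Let $e$ be a projection fixed by $\alpha$. Choose a partition
$s=t_0<\cdots<t_m=t$ such that
$\|\gamma_{t_j}(e)-\gamma_{t_{j-1}}(e)\|\leq1/2$ for all $j$. Each
$\gamma_{t_j}(e)$ is fixed by $\gamma_{t_j}\alpha\gamma_{t_j}^{-1}$, and so
lies in the centralizer of $\psi_{t_j}$. Lemma~\ref{A1} gives
\begin{equation}\label{proj}
|\chi(e)|\leq2\sum_{j=1}^m\|\psi_{t_j}-\psi_{t_{j-1}}\|\leq2L\,\ell(s,t),
\end{equation}
a bound independent of $e$.

The functional $\chi$ is hermitian and $\alpha$-invariant. Its density matrix
on $A_n$, with respect to the canonical trace, is therefore self-adjoint and
fixed by $\alpha$. The support projections $e_\pm$ of the positive and negative
parts of that matrix are fixed as well, and
$\|\chi|_{A_n}\|=\chi(e_+)-\chi(e_-)$. By (\ref{proj}) and the density of
$\bigcup_nA_n$,
\begin{equation}\label{norm}
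\|\varphi_t-\varphi_s\|\leq4L\,\ell(s,t).
\end{equation}

As $\ell$ is continuous, $t\mapsto\varphi_t/\varphi_t(1)$ is norm continuous.
It takes values in $\partial(K_c)$ by (\ref{act}), so it is constant by
(\ref{disc}). Hence
$\rho\gamma_1\sim\varphi_1\sim\varphi_0\sim\rho\gamma_0\sim\omega$. This says
that $\rho\sim\omega\gamma_1^{-1}$, that is, $\rho=\Phi(\gamma_1)(\omega)$.
\end{pf}

\begin{rem}
The algebras $A_n$ were used only to pass from (\ref{proj}) to (\ref{norm}).
So the theorem also holds for a periodic flow of any unital $C^*$-algebra whose
fixed point algebra $A^\alpha$ has real rank zero. Indeed, averaging over a
period gives $\|\chi\|=\|\chi|_{A^\alpha}\|$, and by real rank zero this is the
supremum of $\chi(e)-\chi(1-e)$ over the projections $e\in A^\alpha$.
\end{rem}

\section{Real rank zero}

We begin with the statement about matrices and then apply it to flows.

\begin{theo}\label{B}
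Given $\epsilon>0$ there is a $\nu>0$, independent of $n$, with the following
property. If $a,b\in(M_n)_{sa}$ satisfy $\|b\|\leq1$ and $\|[a,b]\|<\nu$, then
there are commuting $a_1,b_1\in(M_n)_{sa}$ with $\|a-a_1\|<\epsilon$ and
$\|b-b_1\|<\epsilon$.
\end{theo}

Lin's theorem \cite{L,FR} is this statement under the further assumption
$\|a\|\leq1$. Both statements pass, summand by summand, to all
finite-dimensional $C^*$-algebras. We shall use twice the following familiar
averaging (cf.\ \cite[Lemma~3.2]{BK} and \cite[Lemma~1]{Has}).

\begin{lem}\label{B1}
Let $a,b\in(M_n)_{sa}$, let $\mu$ be a probability measure on $\R$ with finite
first moment, and put $b_\mu=\int e^{ita}be^{-ita}d\mu(t)$. Then $b_\mu$ is
self-adjoint and
$$
\|b_\mu\|\leq\|b\|,\qquad \|[a,b_\mu]\|\leq\|[a,b]\|,\qquad
\|b-b_\mu\|\leq\|[a,b]\|\int|t|\,d\mu(t).
$$
In an orthonormal basis of eigenvectors of $a$, with eigenvalues $\lambda_j$,
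we have $(b_\mu)_{jk}=\hat\mu(\lambda_j-\lambda_k)b_{jk}$, where
$\hat\mu(\lambda)=\int e^{it\lambda}d\mu(t)$.
\end{lem}
\begin{pf}
The derivative of $e^{ita}be^{-ita}$ has norm $\|[a,b]\|$, which gives the
third inequality. The other assertions are immediate from the definition.
\end{pf}

\begin{pf}[Proof of Theorem \ref{B}]
Given $\eta\in(0,1)$, we find a $\nu$ for which the conclusion holds with the
bounds $\|a-a_1\|\leq2$ and $\|b-b_1\|\leq29\eta$. The theorem follows by
taking $29\eta<\epsilon$ and applying this to the pair $3a/\epsilon,\ b$.

Choose a probability measure $\mu$ with a Schwartz density such that $\hat\mu$
vanishes outside $(-\eta,\eta)$. Choose $\nu\leq\eta$ so small that
$\nu\int|t|\,d\mu\leq\eta$ and that Lin's theorem holds with error $\eta$. Put
$b_0=b_\mu$, so that $\|b_0\|\leq1$, $\|[a,b_0]\|<\nu$ and
$\|b-b_0\|\leq\eta$.

Let $N$ be the function of $a$ which equals $2m$ on $[2m-1,2m+1)$ for each
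$m\in\Z$, and put $x=a-N$; thus $\|x\|\leq1$. Let $D$ be the commutant of $N$
in $M_n$ and $E:M_n\to D$ the map taking the block diagonal part. Put
$d=E(b_0)$ and $r=b_0-d$. Since $[x,d]=[a,d]=E([a,b_0])$, we have
$$
\|d\|\leq1,\qquad\|[x,d]\|<\nu,\qquad\|r\|\leq2,\qquad\|[a,r]\|\leq2\eta.
$$
If $r_{jk}\neq0$, then $\lambda_j$ and $\lambda_k$ lie in different intervals
$[2m-1,2m+1)$ and $|\lambda_j-\lambda_k|<\eta$. So $\lambda_j$ is within $\eta$
of an odd integer, and $1-x_{jj}^2\leq2\eta$. Consequently
$\|(1-x^2)r\|\leq2\eta\|r\|\leq4\eta$.

By Lin's theorem there are commuting $y,d_1\in D_{sa}$ within $\eta$ of $x,d$
respectively. Put
$$
u=\sgn(y),\qquad a_1=N+u,
$$
where $\sgn(0)=1$. The eigenvalues of $a_1$ are odd integers, and
$\|a_1-a\|=\|u-x\|\leq2$. Since $|\sgn(t)-t|\leq|1-t^2|$ for all real $t$, and
$\|x^2-y^2\|\leq3\eta$, we get
$$
\|(u-x)r\|\leq\|(y-x)r\|+\|(1-y^2)r\|\leq2\eta+6\eta+4\eta=12\eta.
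$$
As $[N,d]=0=[u,d_1]$, we have
$$
[a_1,b_0]=[u,d-d_1]+[a,r]+[u-x,r],
$$
which has norm at most $2\eta+2\eta+24\eta=28\eta$.

Finally, apply Lemma~\ref{B1} to the pair $a_1,b_0$ and the uniform
distribution on $[-\pi/2,\pi/2]$, and call the resulting average $b_1$. The
Fourier transform of this distribution vanishes at the non-zero even integers,
so $[a_1,b_1]=0$. Its first moment is less than $1$, so
$\|b_0-b_1\|\leq28\eta$ and $\|b-b_1\|\leq29\eta$.
\end{pf}

In \cite{BK}, the almost fixed point algebra of $\alpha$ is said to have real
rank zero when the following holds.

\medskip\noindent
{\bf Condition F0:} To each $\epsilon>0$ there corresponds a $\nu>0$ such that,
whenever $h\in\D(\delta_\alpha)_{sa}$, $\|h\|\leq1$ and
$\|\delta_\alpha(h)\|<\nu$, one can find $b\in A_{sa}$ and an element
$k\in\D(\delta_\alpha)_{sa}$ of finite spectrum with
$$
\|h-k\|<\epsilon,\qquad\|b\|<\epsilon,\qquad(\delta_\alpha+\ad\,ib)(k)=0.
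$$

The hypothesis of \cite[Theorem~3.6]{BK} is that $\D(\delta_\alpha)$ contains a
canonical AF masa. For a flow of a unital simple AF algebra, this is equivalent
to being an inner perturbation of an AF flow \cite[Proposition~3.1]{Kis}, and
we state the result in the latter form. The deduction from Theorem~\ref{B} is
essentially that of \cite{BK}.

\begin{theo}\label{C}
Every inner perturbation $\alpha$ of an AF flow satisfies Condition F0.
\end{theo}
\begin{pf}
Write $\delta_\alpha=\delta+\ad\,iv$, where $v\in A_{sa}$ and $\delta$
generates an AF flow with subalgebras $A_n$ and Hamiltonians $H_n$. Take the
$\nu$ given by Theorem~\ref{B} for $\epsilon/2$, and let $h$ be as in
Condition~F0. The subspace $\bigcup_nA_n$ of $\D(\delta)$ is dense in $A$ and
invariant under the AF flow, hence a core for $\delta$. So for some $n$ there
are $h',v'\in(A_n)_{sa}$ within $\epsilon/2$ of $h,v$ respectively, with
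$\|h'\|\leq1$ and $\|(\delta+\ad\,iv')(h')\|<\nu$.

Put $a=H_n+v'$, so that $\|[a,h']\|<\nu$. Theorem~\ref{B} gives commuting
$a_1,k\in(A_n)_{sa}$ within $\epsilon/2$ of $a,h'$ respectively. Let
$b=(v'-v)+(a_1-a)$. Then $k$ has finite spectrum, $\|h-k\|<\epsilon$,
$\|b\|<\epsilon$, and
$$
(\delta_\alpha+\ad\,ib)(k)=i[H_n+v+b,k]=i[a_1,k]=0.
$$
\end{pf}

\end{document}
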